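\documentclass{amsart}
\usepackage{amssymb,booktabs}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{subsection}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}

\title{Hurwitz's theorem on the spheres of dimension three to nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1891, Hurwitz found the best constant for approximating real numbers by rationals. The same problem for rational points on the unit sphere $S^n$ has been solved for $n=1$ and $n=2$. We solve it for $3 \leq n \leq 9$. The squares of the best constants are $2/3$, $4/5$, $5/6$, $4/3$, $2$, $8/5$ and $8/5$. Each constant is isolated, and is attained on a single orbit of quadratic points. The proofs follow geodesics through the chambers of the Coxeter groups of the Lorentzian lattices $\ZZ^{n+1,1}$.
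\end{abstract}

\maketitle

\section{Rational points on spheres}

A rational point of the unit sphere $S^n \subset \RR^{n+1}$ is a point $p/q$, with $p \in \ZZ^{n+1}$ primitive and $q=|p|$ an integer. Here $|\cdot|$ is the Euclidean norm. For an irrational point $\alpha \in S^n$, put
$$\nu(\alpha)=\liminf_{q \to \infty} |q\alpha-p|,$$
where $p/q$ runs over the rational points of $S^n$. The {\em Hurwitz constant} is $C_n=\sup_\alpha \nu(\alpha)$. Its reciprocal is the bottom of the Lagrange spectrum of $S^n$.

In \cite{KM}, Kleinbock and Merrill prove that $0<C_n<\infty$. Explicit upper bounds are due to Moshchevitin \cite{Mos} for $n=2$ and to Gaudron \cite{Gau} in general. The value $C_1^2=1/2$ is found in work of Kopetzky \cite{Kop}. In \cite{CK}, Cha and Kim obtain $C_2^2=2/3$ by comparing $S^2$ with the complex plane, and they leave open whether a similar method applies when $n \geq 3$.

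Let $\Gamma$ be the group of integral automorphisms of $x_1^2+\cdots+x_{n+1}^2-x_0^2$ which preserve the forward light cone. It acts on $S^n$, the set of rays in that cone. In Table \ref{values} and throughout, $1^k$ stands for $k$ ones and trailing zeros are omitted. The numbers $\phi,\phi'$ are $(1 \pm \sqrt5)/2$.

\begin{main}
Let $3 \leq n \leq 9$, with $\mu_n$ and $\alpha_n$ as in Table \ref{values}. Then $C_n=\sqrt{\mu_n}$. More precisely, $\nu(\alpha)^2=\mu_n$ for all $\alpha \in \Gamma\alpha_n$, and there is an $\epsilon>0$ such that $\nu(\alpha)^2 \leq \mu_n-\epsilon$ for every other irrational $\alpha \in S^n$.
\end{main}

\begin{table}[htbp]
\centering
\caption{Hurwitz constants and worst approximable points. The last column uses the notation of \S\ref{cone}.}
\label{values}
\begin{tabular}{cccc}
\toprule
$n$ & $\mu_n$ & $\alpha_n$ & plane of the geodesic $\ell_n$ \\
\midrule
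3 & $2/3$ & $(1^3)/\sqrt3$ & $\langle e_0, K_3 \rangle$ \\
4 & $4/5$ & $(1^5)/\sqrt5$ & $\langle e_0, K_5 \rangle$ \\
5 & $5/6$ & $(1^6)/\sqrt6$ & $\langle e_0, K_6 \rangle$ \\
6 & $4/3$ & $(1^6,\sqrt3)/3$ & $\langle K_6, e_7 \rangle$ \\
7 & $2$ & $(1^7,\sqrt2)/3$ & $\langle K_7, e_8 \rangle$ \\
8, 9 & $8/5$ & $(1^6,\phi,\phi')/3$ & $\langle K_7, e_7-e_8 \rangle$ \\
\bottomrule
\end{tabular}
\end{table}

The case $n=4$ can be translated into approximation by quotients of Hurwitz quaternions, where the best constant is due to Speiser \cite{Spe} and Schmidt \cite{Sch}. We include a short proof, but claim no novelty for that value. We know of no earlier determination of the other six.

\subsection{The geometry of the light cone}
\label{cone}

Put $N=n+1$. Write vectors of $\RR^{N,1}$ as $x=(x_0;x_1,\ldots,x_N)$ in the basis $e_0,\ldots,e_N$, and set
$$(x,y)=x_1y_1+\cdots+x_Ny_N-x_0y_0, \qquad Q(x)=(x,x).$$
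Call $x$ {\em forward} if $Q(x) \leq 0$ and $x_0 \geq 0$, and then write $\|x\|=\sqrt{-Q(x)}$. We use the following dictionary.
\begin{itemize}
\item Points of hyperbolic space $\HH$ are forward vectors with $Q=-1$. We often name a point by a positive multiple.
\item A point $\alpha \in S^n$ is the point at infinity $(1;\alpha)$.
\item A rational point $p/q$ is a {\em cusp}: a primitive forward vector $z=(q;p) \in \ZZ^{N,1}$ with $Q(z)=0$.
\item The {\em depth} of a point $x$ is $h(x)=\min_z (x,z)^2/\|x\|^2$, the minimum being over all cusps.
\end{itemize}
The depth is continuous and $\Gamma$-invariant. Up to normalization, it is the isotropic Hermite invariant of Bavard \cite{Bav}. A {\em translate} will always mean an image under $\Gamma$.

In \cite{Vin}, Vinberg shows that for $3 \leq N \leq 10$ the group $\Gamma$ is a Coxeter group, with a fundamental chamber $D$ of finite volume. The chamber is given by
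\begin{equation}
\label{chamber}
x_1 \geq x_2 \geq \cdots \geq x_N \geq 0, \qquad x_0 \geq x_1+x_2+x_3,
\end{equation}
together with $3x_0 \geq x_1+\cdots+x_{10}$ when $N=10$. Thus $D$ reaches infinity only at finitely many cusps, and $\{h \geq \mu\}$ is compact modulo $\Gamma$ for every $\mu>0$. The cone \eqref{chamber} is generated by
$$K_0=e_0, \quad K_1=(1;1), \quad K_2=(2;1,1), \quad K_j=(3;1^j) \quad (3 \leq j \leq N).$$
The {\em star} of a vertex of $D$ in $\HH$ is the union of the finitely many chambers containing it. The translates of a star tile $\HH$. Its boundary consists of translates of those walls of $D$ which miss the vertex.

The cusp $K_1$ gives a first bound on depth. Put $a(x)=-(x,K_1)=x_0-x_1$, so that $h(x) \leq a(x)^2/\|x\|^2$. Both $a$ and $\|\cdot\|$ vanish at $K_1$, and
\begin{equation}
\label{ratios}
\frac{a(K_0)^2}{\|K_0\|^2}=1, \qquad \frac{a(K_2)^2}{\|K_2\|^2}=\frac12, \qquad \frac{a(K_j)^2}{\|K_j\|^2}=\frac{4}{9-j} \quad (3 \leq j \leq 8).
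\end{equation}

\begin{lemma}
\label{convex}
Let $v_1,\ldots,v_k$ be forward vectors with $a(v_i)^2 \leq \mu\|v_i\|^2$. Then $a(x)^2 \leq \mu\|x\|^2$ on the cone they generate, and equality forces $x$ to be a multiple of some $v_i$.
\end{lemma}
\begin{proof}
The function $a$ is linear, and nonnegative on forward vectors. Forward vectors satisfy $\|v+w\| \geq \|v\|+\|w\|$, with equality only if they are proportional.
\end{proof}

A {\em regular simplex} is the convex hull of cusps whose pairwise products are $-1$.

\begin{lemma}
\label{simplex}
On a regular simplex with $k$ vertices, $h<1-1/k$ away from the centre. At the centre $t \in \HH$, every vertex $z$ satisfies $(z,t)^2=1-1/k$.
\end{lemma}
\begin{proof}
Let $x=\sum \lambda_iz_i$, with $\lambda_i \geq 0$ and $\sum\lambda_i=1$. Then $|(x,z_i)|=1-\lambda_i$ and $\|x\|^2=1-\sum\lambda_i^2 \geq 1-\max\lambda_i$. Hence $h(x) \leq 1-\max\lambda_i$. The centre is the case $\lambda_i=1/k$.
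\end{proof}

\subsection{Admissible geodesics}

The use of geodesics to compute approximation constants goes back to Ford \cite{Ford}. Vulakh \cite{Vul95,Vul99} develops it for discrete groups in any dimension, and Hersonsky and Paulin \cite{HP} for negatively curved manifolds. The next lemma is a sharp form of the correspondence used for spheres in \cite{KM}.

A geodesic $\ell$ is the intersection of $\HH$ with a plane $P$. Write $v=v_P+\bar v$, with $v_P \in P$ and $\bar v$ in the $n$-dimensional Euclidean space $P^\perp$. If $t \in \ell$ and $s$ is a unit tangent vector at $t$, then
\begin{equation}
\label{proj}
\bar v \cdot \bar w=(v,w)+(v,t)(w,t)-(v,s)(w,s).
\end{equation}
For a cusp $z$, it follows that $|\bar z|^2=\inf_{t \in \ell}(z,t)^2$.

\begin{lemma}
\label{dict}
If $\ell$ ends at the irrational point $\alpha$, then $\nu(\alpha)^2=\liminf h(t)$ as $t \to \alpha$ along $\ell$. In particular, $\nu$ is $\Gamma$-invariant.
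\end{lemma}
\begin{proof}
Let $\beta$ be the other end, and parametrize $\ell$ by
$$t(\tau)=\frac{e^\tau(1;\alpha)+e^{-\tau}(1;\beta)}{\sqrt{2(1-\alpha\cdot\beta)}}.$$
For a cusp $z=(q;p)$ with $p/q \neq \beta$, the function $(z,t(\tau))^2$ is least when $e^{2\tau}=(q-\beta\cdot p)/(q-\alpha\cdot p)$. Since $|q\alpha-p|^2=2q(q-\alpha\cdot p)$, its least value is
$$|\bar z|^2=|q\alpha-p|^2 \cdot \frac{1-\beta\cdot p/q}{1-\beta\cdot\alpha}.$$
As $p/q \to \alpha$, the minimizing time tends to infinity and the last factor tends to $1$. This gives $\liminf h \leq \nu(\alpha)^2$.

Conversely, suppose $(z_k,t(\tau_k))$ is bounded and $\tau_k \to \infty$. Then the positive numbers $q_k-\alpha\cdot p_k$ tend to zero, so $q_k \to \infty$ and $p_k/q_k \to \alpha$. The same formula gives the opposite inequality.
\end{proof}

Call $\ell$ {\em admissible} if $h \geq \mu_n$ along all of $\ell$. Equivalently, $|\bar z|^2 \geq \mu_n$ for every nonzero null vector $z \in \ZZ^{N,1}$. Admissible geodesics have two properties which we use repeatedly.
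\begin{itemize}
\item {\em Escape.} An admissible geodesic does not end at a cusp. So it leaves, in both directions, any polytope which reaches infinity only at cusps. This applies to every translate of a star.
\item {\em Tangency.} If $t$ lies on an admissible geodesic and $(z,t)^2=\mu_n$ for a cusp $z$, then $(z,s)=0$. This is immediate from \eqref{proj}.
\end{itemize}

The geodesic $\ell_n$ of Table \ref{values} joins $\alpha_n$ to its Galois conjugate. A signed permutation of coordinates exchanges its two ends. Its plane is rational and contains no cusp, so a solution of Pell's equation gives an element of $\Gamma$ translating along it. Thus $\ell_n$ is closed modulo $\Gamma$.

\begin{prop}
\label{lower}
The least depth on $\ell_n$ is $\mu_n$. Hence $\nu(\alpha_n)^2=\mu_n$.
\end{prop}
\begin{proof}
Let $z=(q;p)$ be a cusp. For $n=3,4,5$, put $k=3,5,6$ respectively. Then
$$|\bar z|^2=\frac1k\sum_{i<j \leq k}(p_i-p_j)^2+\sum_{i>k}p_i^2.$$
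This is nonzero because $k$ is not a square, so it is at least $(k-1)/k$.

For $n \geq 6$, the plane lies in the span $T$ of $K_6,e_7,e_8$ (omit $e_8$ if $n=6$). The form on $T$ is $-3x^2+y^2+w^2$, which has no nontrivial rational zero. So $z$ has nonzero projection to $T^\perp$. The complement of $K_6$ in $\ZZ^{6,1}$ is the root lattice $E_6$, whose dual has minimal norm $4/3$ \cite[Ch.~4]{CS}. Therefore $|\bar z|^2 \geq 4/3$ for $n=6,7$, and $|\bar z|^2 \geq 1$ for $n=8,9$. This is the required bound for $n=6$.

For $n \geq 7$, let $A,B \in \ZZ$ be the products of $z$ with the two vectors in Table \ref{values}. Then $|\bar z|^2=-Q(z_P)$ equals
$$\tfrac12(A^2-2B^2) \quad (n=7), \qquad \tfrac25(A^2-AB-B^2) \quad (n=8,9).$$
By the previous paragraph, the integer in parentheses is at least $3$. It is not $3$, since $3$ is inert in $\ZZ[\sqrt2]$ and in $\ZZ[\phi]$. So it is at least $4$, as required.

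In every case $z=K_1$ gives $|\bar z|^2=\mu_n$. The last assertion follows from Lemma \ref{dict}, since $h$ is periodic along $\ell_n$.
\end{proof}

Sections 2, 3 and 4 prove the following classification.

\begin{thm}
\label{class}
For $3 \leq n \leq 9$, every admissible geodesic is a translate of $\ell_n$.
\end{thm}

\begin{proof}[Proof of the Main Theorem, given Theorem \ref{class}]
The oriented translates of $\ell_n$ lift to disjoint curves in the unit tangent bundle of $\HH$. Since $\ell_n$ is closed modulo $\Gamma$, there is a $\delta>0$ such that any two of these curves are at distance at least $3\delta$. Let $\mathcal U$ be the open $\delta$-neighbourhood of their union. A ray which eventually stays in $\mathcal U$ stays close to a single translate, so it ends in $\Gamma\alpha_n$.

Suppose that for each $k$ there is an irrational point outside $\Gamma\alpha_n$ with $\nu^2>\mu_n-1/k$. A geodesic ending there has arbitrarily late tangent vectors outside $\mathcal U$. By Lemma \ref{dict}, we may choose one such that $h>\mu_n-1/k$ for time $k$ on either side of it. Modulo $\Gamma$, a subsequence of these vectors converges. The limit is tangent to an admissible geodesic and lies outside $\mathcal U$, contrary to Theorem \ref{class}. Together with Proposition \ref{lower}, this proves the Main Theorem.
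\end{proof}

\section{Cross-polytopes}

Let $\Pi$ be the ideal cross-polytope $|x_1|+\cdots+|x_N| \leq x_0$. Its centre is $e_0$, its vertices are the cusps $e_0 \pm e_i$, and its facets are regular simplices with $N$ vertices.

\subsection{The four-sphere}

The function $x_1+\cdots+x_N-x_0$ takes the value $-1$ at $K_0$, vanishes at $K_1$ and $K_2$, and takes the value $j-3$ at $K_j$ for $j \geq 3$. So the part of the wall $x_N=0$ of $D$ which lies outside $\Pi$ is contained in the cone generated by
\begin{equation}
\label{outside}
K_1,\ldots,K_{N-1} \quad \text{and} \quad (j;1^j) \quad (4 \leq j \leq N-1).
\end{equation}

\begin{lemma}
\label{meetsPi}
Let $n=4$ or $n=5$. An admissible geodesic which meets a translate of $\Pi$ is a translate of $\ell_n$.
\end{lemma}
\begin{proof}
We may assume that it meets $\Pi$, and so, by escape, a facet of $\Pi$. Here $\mu_n=1-1/N$. By Lemma \ref{simplex} and tangency, it crosses the facet perpendicularly at its centre. After sign changes, its plane is spanned by $e_0$ and $(N;1^N)$.
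\end{proof}

\begin{prop}
Theorem \ref{class} holds for $n=4$.
\end{prop}
\begin{proof}
Suppose an admissible geodesic avoids all translates of $\Pi$. It escapes from a translate of the star of $K_5$, so we may assume that it meets the wall $x_5=0$ of $D$. The ratio $a^2/\|\cdot\|^2$ is $3/4$ at $(4;1^4)$. By \eqref{ratios}, \eqref{outside} and Lemma \ref{convex}, the meeting point is $K_4$.

By tangency, the tangent there is orthogonal to $e_0+e_1,\ldots,e_0+e_4$, as well as to $K_4$. So it is $\pm e_5$, and the geodesic contains $(3;1^4,2)$. Permutations and the reflection in $(1;1^3)$ carry this point to $(2;1^3)$ and then to $e_0$. This is a contradiction, so Lemma \ref{meetsPi} applies.
\end{proof}

\subsection{The three-sphere}

When $n=3$, the facets of $\Pi$ only give the bound $3/4$. To reach $2/3$, we show that an admissible geodesic passes very near the centre of every cross-polytope it meets. Integrality then forces these centres onto a line.

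\begin{lemma}
\label{near}
Let $n=3$, and let the admissible geodesic $\ell$ meet $\Pi$ at $t \in \HH$. Then $(t,e_0)^2 \leq 3/2$ and $|\bar e_0|^2<1/17$.
\end{lemma}
\begin{proof}
Let $t$ be proportional to $(1;x)$, and put $m=\max|x_i|$. Since $\sum|x_i| \leq 1$, we have $|x|^2 \leq m$. The vertices of $\Pi$ give
$$(1-m)^2 \geq \tfrac23(1-|x|^2) \geq \tfrac23(1-m).$$
Hence $|x|^2 \leq m \leq 1/3$, which is the first assertion.

Write the ends of $\ell$ as $\xi \pm \eta \in S^3$, and put
$$\rho=|\xi|^2=1-|\eta|^2, \qquad M=\max|\xi_i|, \qquad S=\sum|\xi_i|.$$
The point $\xi$ is the midpoint of a chord through $x$, so $\rho \leq 1/3$. Use \eqref{proj} at this midpoint, where the tangent is proportional to $(0;\eta)$. It gives $|\bar e_0|^2=\rho/(1-\rho)$, and the vertices of $\Pi$ give
$$(1-|\xi_i|)^2-\eta_i^2 \geq \tfrac23(1-\rho) \qquad (1 \leq i \leq 4).$$
Taking first the largest $|\xi_i|$ and then the sum over $i$, we find
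\begin{equation}
\label{MS}
(1-M)^2 \geq \tfrac23(1-\rho), \qquad S \leq \tfrac16+\tfrac73\rho.
\end{equation}
The first inequality gives $M \leq 1/3$. Since $\rho \leq MS$, the second gives $\rho \leq M/(6-14M)$. Substituting this in the first yields
$$1-8M+17M^2-7M^3 \geq 0.$$
This cubic is convex on $[3/14,1/3]$, with values $-1/392$ and $-1/27$ at the ends. Therefore $M<3/14$, and in turn $\rho<1/14$ and $S<1/3$.

Now any bound $S \leq S_0$ with $3/14 \leq S_0 \leq 3/7$ implies
$$\rho \leq (3/14)^2+(S_0-3/14)^2.$$
Taking $S_0=1/3$ gives $\rho<0.061$, so $S<0.309$ by \eqref{MS}. Taking $S_0=0.309$ gives $\rho<0.055<1/18$. Thus $|\bar e_0|^2<1/17$.
\end{proof}

\begin{prop}
Theorem \ref{class} holds for $n=3$.
\end{prop}
\begin{proof}
The wall $x_4=0$ of $D$ lies in $\Pi$. So the boundary of the star of $K_4$ is covered by the images of $\Pi$ under the stabilizer of $K_4$. There are five of these, centred at $e_0$ and the four permutations of $(2;1,1,1,0)$. Any two of the five centres have product $-2$.

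Let $\ell$ be admissible. By escape, it is a locally finite union of consecutive segments, each with both ends on the boundary of one translate of this star. At each end of each segment, choose one of the five cross-polytopes containing that end. Two centres chosen at the same point are at distance at most $2\operatorname{arccosh}\sqrt{3/2}=\operatorname{arccosh}2$, by Lemma \ref{near}. So they too are equal or have product $-2$. Erasing loops, we obtain distinct translates $c_k$ of $e_0$, indexed by $k \in \ZZ$ and tending to the two ends of $\ell$, with
$$(c_k,c_{k+1})=-2, \qquad |\bar c_k|^2<1/17.$$

Take three consecutive terms $c_-,c,c_+$. Let $t$ be the point of $\ell$ nearest $c$, and write
$$c=Ct+\bar c, \qquad c_\pm=A_\pm t+B_\pm s+\bar c_\pm.$$
Then $1 \leq C^2<18/17$ and $A_\pm C=2+\bar c\cdot\bar c_\pm$. Also $B_\pm^2=A_\pm^2-1-|\bar c_\pm|^2$. These give
$$A_\pm^2>\tfrac{121}{34}, \qquad \tfrac52<B_\pm^2<4.$$
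If $B_+$ and $B_-$ had the same sign, then $Q(c_+-c_-) \leq (B_+-B_-)^2+4/17<1$. This is impossible for distinct integer points of $\HH$. So the signs differ, and
$$-(c_+,c_-)=A_+A_-+|B_+B_-|-\bar c_+\cdot\bar c_->\tfrac{121}{34}+\tfrac52-\tfrac1{17}=6.$$

Move $c$ to $e_0$. Then $c_\pm=(2;p_\pm)$ with $|p_\pm|^2=3$, and $4-p_+\cdot p_->6$ forces $p_-=-p_+$. Thus $c_{k-1}+c_{k+1}=4c_k$ for every $k$. All the $c_k$ lie in one plane, which must be the plane of $\ell$. Up to a signed permutation, $p_+=(1,1,1,0)$, so $\ell$ is a translate of $\ell_3$.
\end{proof}

\section{The twenty-seven lines}

Let $n=5$. In view of Lemma \ref{meetsPi}, we suppose throughout this section that $\ell$ is an oriented admissible geodesic which avoids all translates of $\Pi$. We will reach a contradiction.

\subsection{Crossing a facet}

The stabilizer of $K_6$ is the Weyl group of $E_6$. The orbit of $-e_6$ under it consists of the $27$ integer vectors $r$ with $Q(r)=1$ and $(r,K_6)=-1$. These are the classes of the lines on a cubic surface, and two distinct ones have product $0$ or $-1$ \cite[Ch.~IV]{Manin}. The star $R$ of $K_6$ is the polytope with these $27$ outward normals. We call $(K_6+r)/2$ the {\em centre} of the facet with normal $r$.

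Consider the facet $x_6=0$, with centre $c=K_5/2$. The vectors $f_i=e_0+e_i-c$, for $1 \leq i \leq 5$, are orthonormal and orthogonal to $c$. The ten cusps $c \pm f_i$ are ideal vertices of $R$, and they span a cross-polytope $\Sigma$ in the facet. Every vector in \eqref{outside} lies in the cone over $\Sigma$, because
$$(j;1^j)=\sum_{i \leq j}(c+f_i), \qquad 2K_4=(c-f_5)+\sum_{i \leq 4}(c+f_i), \qquad K_5=2c.$$
So $\ell$ meets the boundaries of translates of $R$ only in translates of $\Sigma$.

By Lemma \ref{simplex}, the relative boundary of $\Sigma$ has depth at most $4/5$. Thus $\ell$ can only meet $\Sigma$ in its relative interior, and by escape it does so transversally. Such a point lies on no other facet of $R$, since $c$ lies on no other.

It follows that $\ell$ runs through a sequence of translates of $R$, with centres $H_k \in \Gamma K_6$ for $k \in \ZZ$. Each is the mirror image of the one before. Let $\ell$ enter the $k$th through the facet with inward unit normal $r_k$ and centre $c_k$. We have
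\begin{itemize}
\item $(H_k,r_k)=1$ and $(H_k,r_{k+1})=-1$;
\item $2c_k=H_k-r_k$ and $2c_{k+1}=H_k+r_{k+1}$;
\item $(r_k,r_{k+1}) \in \{0,1\}$.
\end{itemize}

Fix one crossing and drop the index $k$. Let $t$ be the crossing point, $s$ the unit tangent in the direction of travel, and $c \pm f_i$ the vertices of the cross-polytope. Put $\sigma=(r,s)^2=1-|\bar r|^2$. The point $t$ is proportional to $c+\sum\xi_if_i$, where $\sum|\xi_i| \leq 1$. With $m=\max|\xi_i|$, admissibility gives
\begin{equation}
\label{box}
(1-m)^2 \geq \tfrac56(1-|\xi|^2).
\end{equation}

\begin{lemma}
\label{tilt}
At every crossing, $m \leq 1/(6+\sqrt5)<1/8$ and
$$\sigma \geq \tfrac16+(6+2\sqrt5)\,|\bar c|^2.$$
\end{lemma}
\begin{proof}
Using $|\xi|^2 \leq m$ in \eqref{box} gives $m \leq 1/6$. Using $|\xi|^2 \leq 5m^2$ gives $31m^2-12m+1 \geq 0$. The roots of this quadratic are $1/(6 \pm \sqrt5)$, and the first assertion follows.

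The projection onto $P^\perp$ has trace $5$. In the basis $c,f_1,\ldots,f_5,r$, this says
$$\sum|\bar f_i|^2=4+\sigma+|\bar c|^2.$$
Add the five inequalities $|\bar c \pm \bar f_i|^2 \geq 5/6$, choosing each sign to make the left side least. The result is
$$\sigma-\tfrac16+6|\bar c|^2 \geq 2\sum|\bar c\cdot\bar f_i|.$$
Since $\bar t=0$, we have $\bar c=-\sum\xi_i\bar f_i$, and so $|\bar c|^2 \leq m\sum|\bar c\cdot\bar f_i|$. The right side above is therefore at least $2(6+\sqrt5)|\bar c|^2$.
\end{proof}

\subsection{The five-sphere}

Two consecutive facets are perpendicular or parallel, according as $(r_k,r_{k+1})$ is $0$ or $1$. We first rule out a perpendicular pair.

\begin{lemma}
\label{parallel}
For every $k$, $(r_k,r_{k+1})=1$.
\end{lemma}
\begin{proof}
Suppose $(r_0,r_1)=0$, and put $\gamma=r_0+r_1=2c_1-2c_0$. Then $Q(\gamma)=2$, $(c_0,\gamma)=-1/2$ and $(c_1,\gamma)=1/2$. So $2c_0-\gamma$ and $2c_1+\gamma$ are nonzero integer null vectors. Put $U=|\bar c_0|+|\bar c_1|$ and $g=|\bar\gamma|$. Admissibility and the triangle inequality give
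$$U+g \geq \sqrt{5/6}, \qquad g \leq 2U.$$
Hence $U^2 \geq 5/54$, and $2U^2+g^2 \geq \frac23(U+g)^2 \geq 5/9$.

The projections of $r_0$ and $r_1$ to $P$ are $\sqrt{\sigma_0}\,s_0$ and $\sqrt{\sigma_1}\,s_1$. The product $(s_0,s_1)$ is the hyperbolic cosine of the distance between the crossings, so it is at least $1$. By Lemma \ref{tilt} and Minkowski's inequality,
$$Q(\gamma_P) \geq (\sqrt{\sigma_0}+\sqrt{\sigma_1})^2 \geq \tfrac23+(6+2\sqrt5)U^2.$$
Since $4+2\sqrt5>42/5$, we arrive at the contradiction
$$2=Q(\gamma_P)+g^2 \geq \tfrac23+(4+2\sqrt5)U^2+(2U^2+g^2)>\tfrac23+\tfrac79+\tfrac59=2.$$
\end{proof}

\begin{prop}
Theorem \ref{class} holds for $n=5$.
\end{prop}
\begin{proof}
By Lemma \ref{parallel}, each $y_k=r_{k+1}-r_k$ is an integer null vector. Both $y_k$ and $y_{k-1}$ are orthogonal to $r_k$ and have product $-1$ with $c_k$. So each has the form $c_k+f$, with $f$ a unit vector in the span of the $f_i$. Its products with the cusps $c_k+f_i$ are integers, which forces $f=\pm f_i$ for some $i$. Thus $y_k$ and $y_{k-1}$ are vertices of the $k$th cross-polytope.

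Let $B=\sup_k|\bar r_k|^2$. Since $5/6 \leq |\bar y_k|^2 \leq 4B$, we have $B \geq 5/24$. Take a small $\epsilon>0$, and number the crossings so that $|\bar r_0|^2 \geq B-\epsilon$. At this crossing $\sigma \leq 19/24+\epsilon$. By \eqref{proj},
\begin{align*}
2\sqrt\sigma\,(y_0,s)&=-2\,\bar y_0\cdot\bar r_0=|\bar y_0|^2+|\bar r_0|^2-|\bar r_1|^2 \geq \tfrac56-\epsilon,\\
-2\sqrt\sigma\,(y_{-1},s)&=2\,\bar y_{-1}\cdot\bar r_0=|\bar y_{-1}|^2+|\bar r_0|^2-|\bar r_{-1}|^2 \geq \tfrac56-\epsilon.
\end{align*}
So one of these two vertices, say $z$, satisfies
$$(z,s)(c_0,s) \leq 0, \qquad (z,s)^2 \geq \tfrac{25}{114}-O(\epsilon).$$
The opposite vertex $z'=2c_0-z$ then has $|(z',s)| \geq |(z,s)|$. By \eqref{proj} again, both $(z,t)^2$ and $(z',t)^2$ are at least
$$\tfrac56+\tfrac{25}{114}-O(\epsilon)=\tfrac{20}{19}-O(\epsilon).$$

Number the axes so that $z$ and $z'$ are $c_0 \pm f_1$, and put $x=|\xi_1|$. Then $|\xi|^2 \leq x^2+4m^2$. Combine this with the last bound and with \eqref{box}, and let $\epsilon \to 0$ along a subsequence. We obtain real numbers $0 \leq x \leq m \leq 1/8$ such that
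$$(1-x)^2 \geq \tfrac{20}{19}(1-x^2-4m^2), \qquad (1-m)^2 \geq \tfrac56(1-x^2-4m^2).$$
The first inequality gives $80m^2 \geq 1+38x-39x^2 \geq 1+33x$. Hence $m>1/9$ and $x<1/100$. The second says
$$26m^2-12m+1+5x^2 \geq 0.$$
But $26m^2-12m+1 \leq -1/81$ on $[1/9,1/8]$, while $5x^2<1/2000$. So the geodesic $\ell$ does not exist, and Lemma \ref{meetsPi} completes the proof.
\end{proof}

\section{Dimensions six to nine}

In the remaining dimensions, one wall of the chamber decides the question. Every admissible geodesic meets a translate of it, and it has only one point of sufficient depth. This is the situation in which the method of Ford and Vulakh is sharp.

\subsection{Chambers with one cusp}

\begin{prop}
Theorem \ref{class} holds for $n=6$ and $n=7$.
\end{prop}
\begin{proof}
An admissible geodesic escapes from a translate of the star of $K_N$. So we may assume that it meets the wall $x_N=0$ of $D$, which is generated by $K_0,\ldots,K_n$. Here $\mu_n=4/(9-n)$. By \eqref{ratios} and Lemma \ref{convex}, the meeting point is $K_n$. By tangency, the tangent there is orthogonal to $e_0+e_1,\ldots,e_0+e_n$, as well as to $K_n$. Hence it is $\pm e_N$.
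\end{proof}

\subsection{Chambers with two cusps}

Let $n=8$ or $n=9$. When $n=8$, all terms involving $K_{10}$ or $x_{10}$ are to be omitted. The chamber now has a second cusp, $K_9$. Put
$$b(x)=-(x,K_9)=3x_0-x_1-\cdots-x_9.$$
Then $h(x) \leq \min(a,b)^2/\|x\|^2$, and the extra inequality defining $D$ for $n=9$ reads $x_{10} \leq b$. We have $Q(K_{10})=1$ and $(K_9,K_{10})=0$. So if $x=y+\lambda_9K_9+\lambda_{10}K_{10}$, with $x$ and $y$ forward, then
\begin{equation}
\label{split}
\|x\|^2=\|y\|^2+2\lambda_9\,b(x)+2\lambda_{10}\,(b(x)-x_{10})+\lambda_{10}^2.
\end{equation}

\begin{lemma}
\label{walls}
On the walls of $D$ which miss $K_7$, every point other than $K_6+K_8$ has depth less than $8/5$.
\end{lemma}
\begin{proof}
These walls are $x_7=x_8$ and, for $n=9$, $x_{10}=b$. On the second wall, apply \eqref{split} with $y$ in the cone generated by $K_0,\ldots,K_8$. Then $\lambda_{10}=x_{10}=b$, so $\|x\|^2 \geq b^2$ and $h \leq 1$.

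The first wall lies in the cone $F$ generated by the $K_j$ with $j \neq 7$. The function $b-a$ takes a positive value $k_j$ at $K_j$ for $j \leq 6$. It takes the values $-1,-2,-2$ at $K_8,K_9,K_{10}$. So $F \cap \{a \leq b\}$ is generated by the vectors
$$K_j, \qquad K_j+k_jK_8, \qquad K_j+\tfrac12k_jK_9, \qquad K_j+\tfrac12k_jK_{10} \qquad (0 \leq j \leq 6).$$
All are forward. The ratio $a^2/\|\cdot\|^2$ is given by \eqref{ratios} for the first kind, and by Table \ref{gens} for the second and fourth. A vector of the third kind has the same $a$ as the corresponding vector of the fourth, and a larger norm. By Lemma \ref{convex}, $a^2 \leq \frac85\|\cdot\|^2$ on $F \cap \{a \leq b\}$, with equality only on multiples of $K_6+K_8$ and of the cusp $K_1$.

\begin{table}[htbp]
\centering
\caption{The ratio $a^2/\|\cdot\|^2$ at generators of $F \cap \{a \leq b\}$.}
\label{gens}
\begin{tabular}{lccccccc}
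\toprule
$j$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 \\
$k_j$ & 2 & 2 & 3 & 4 & 3 & 2 & 1 \\
\midrule
$K_j+k_jK_8$ & $25/17$ & $4/3$ & $7/5$ & $10/7$ & $16/11$ & $3/2$ & $8/5$ \\
$K_j+\frac12k_jK_{10}$ & $3/2$ & $4/3$ & $64/47$ & $18/13$ & $100/71$ & $16/11$ & $36/23$ \\
\bottomrule
\end{tabular}
\end{table}

It remains to treat a point $x$ of the wall with $a(x)>b(x)$. Lowering the coefficients of $K_8,K_9,K_{10}$, we can write
$$x=x'+\lambda_8K_8+\lambda_9K_9+\lambda_{10}K_{10},$$
where $x' \in F$, $a(x')=b(x')$, and the $\lambda_i$ are nonnegative and not all zero. Put $y=x'+\lambda_8K_8$. Since $b(K_8)=\|K_8\|=1$, the previous paragraph and \eqref{split} give
$$b(x)=b(x')+\lambda_8 \leq \sqrt{8/5}\,(\|x'\|+\lambda_8) \leq \sqrt{8/5}\,\|y\| \leq \sqrt{8/5}\,\|x\|.$$
The first inequality is strict if $\lambda_8>0$. The last is strict if $\lambda_9>0$ or $\lambda_{10}>0$.
\end{proof}

\begin{prop}
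Theorem \ref{class} holds for $n=8$ and $n=9$.
\end{prop}
\begin{proof}
An admissible geodesic escapes from a translate of the star of $K_7$. By Lemma \ref{walls}, we may assume that it passes through $x=K_6+K_8=(6;2,2,2,2,2,2,1,1)$, for which $\|x\|^2=10$. The cusps $e_0+e_i$ for $1 \leq i \leq 6$, and $K_8 \pm e_j$ for $j \geq 9$, all have product $-4$ with $x$. By tangency, the tangent at $x$ is orthogonal to them. Together with $x$ they span the hyperplane $x_7=x_8$, so the tangent is proportional to $e_7-e_8$. Finally, $x+e_7-e_8=2K_7$.
\end{proof}

This completes the proof of Theorem \ref{class}, and with it the Main Theorem.

\section{Conclusion}

With the two values previously known, the sequence $C_n^2$ begins
$$\tfrac12,\quad \tfrac23,\quad \tfrac23,\quad \tfrac45,\quad \tfrac56,\quad \tfrac43,\quad 2,\quad \tfrac85,\quad \tfrac85.$$
It is not monotone, and the chambers show why. The rise at $n=6$ and $n=7$ comes from the deep vertices $K_6$ and $K_7$, which belong to the root systems $E_6$ and $E_7$. The fall at $n=8$ comes from a second orbit of rational points, that of $(1^9)/3$.

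Two questions remain.
\begin{enumerate}
\item What is $C_n$ for $n \geq 10$? The proof of Proposition \ref{lower} gives $C_n^2 \geq 8/5$ for all such $n$. Lemma \ref{walls} does not extend, because the depth has further peaks on the corresponding walls.
\item What is the second largest value of $\nu$ for $3 \leq n \leq 9$? Our proof of isolation uses compactness, and gives no explicit $\epsilon$.
\end{enumerate}

\end{document}
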